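\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\XD}{\widehat{\mathbb{X}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ch}{\textsc{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
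\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Path Dependent Feynman--Kac Formula for Forward Backward Stochastic Volterra Integral Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\bf Abstract.}
Wang--Yong--Zhang associated a non-local path dependent partial differential equation (PPDE, for short) with a decoupled forward-backward stochastic Volterra integral equation (FBSVIE, for short). We give simpler proofs of their Feynman--Kac formula for classical solutions and of their comparison principle for viscosity solutions. Smoothness of the solution comes from one a priori estimate applied to finite differences of order one, two and three, and no variational equation is solved. Two necessary corrections are made to the original statement. The comparison principle is proved with affine test functions only. This argument does not use classical solutions, and it removes the smoothness assumption on the forward coefficients.

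\medskip
{\bf Keywords.} Stochastic Volterra integral equation, path dependent PDE, Feynman--Kac formula, finite differences, comparison principle.

\medskip
{\bf AMS Subject Classifications.} 60H20, 60H30, 35K10, 35D40.
\end{quote}

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$, with augmented filtration $\F=\{\mathcal F_r\}$, on a complete probability space $(\Omega,\mathcal F,\Pb)$. The nonlinear {\it Feynman--Kac formula} of Pardoux--Peng \cite{PP} solves a semilinear parabolic equation by means of a {\it backward stochastic differential equation} (BSDE, for short). Its Volterra counterpart concerns the FBSVIE
\begin{equation}\label{FBSVIE}
\begin{aligned}
X_t&=\bx_t+\int_0^tb(t,r,X_\cdot)dr+\int_0^t\si(t,r,X_\cdot)dW_r,\\
Y_t&=g(t,X_\cdot)+\int_t^Tf(t,r,X_\cdot,Y_r,Z^t_r)dr-\int_t^TZ^t_rdW_r.
\end{aligned}
\end{equation}
By restarting this system at time $s$ from a path $\bx$, Wang--Yong--Zhang \cite{WYZ} define a function $U(t,s,\bx)$, see \eqref{U} below. They relate it to the PPDE
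\begin{equation}\label{PPDE}
\left\{\begin{aligned}
&\pa_sU(t,s,\bx)+\tfrac12\lan\pa^2_{\bx\bx}U(t,s,\bx),(\si^{s,\bx},\si^{s,\bx})\ran+\lan\pa_\bx U(t,s,\bx),b^{s,\bx}\ran\\
&\qquad+f\big(t,s,\bx,U(s,s,\bx),\lan\pa_\bx U(t,s,\bx),\si^{s,\bx}\ran\big)=0,\qquad 0\les t\les s<T,\\
&U(t,T,\bx)=g(t,\bx).
\end{aligned}\right.
\end{equation}
Here $\varphi^{s,\bx}$ is the path $l\mapsto\varphi(l,s,\bx)\one_{[s,T]}(l)$, and the second order term is summed over the columns $\si_j$ of $\si$.

The main theorem of \cite{WYZ} (Theorem 3.4, together with Theorem 3.1) states that for smooth coefficients $U$ is the unique classical solution of \eqref{PPDE}, and that it represents $(Y,Z)$. The proof constructs the first and second variational FBSVIEs, identifies their solutions with the derivatives of $U$, and estimates each of them in $\bx$ and in $s$. The corresponding uniqueness theorem for viscosity solutions is the comparison principle \cite[Theorem 4.7]{WYZ}. It is deduced from the classical theory by mollifying $f$ and $g$, and therefore needs smooth $b$ and $\si$.

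We prove both theorems more simply, and independently of each other.

\smallskip
$\bullet$ {\it Classical solutions} (Theorem \ref{thm-classical}). A function is twice differentiable once its differences of order $k=1,2,3$ with step $\eta$ are $O(\|\eta\|^k)$. Differences of solutions obey the usual a priori estimate, with a remainder made of lower order differences. So no candidate for a derivative has to be constructed. The derivatives are locally uniform limits of difference quotients, and thus inherit continuity from $U$. Taylor's formula then gives the equation.

\smallskip
$\bullet$ {\it Viscosity solutions} (Theorem \ref{thm-comparison}). The martingale part of $U$ along the state process can be approximated by those of piecewise affine functionals. Testing a subsolution against these leads directly to a Gr\"onwall inequality. Lipschitz coefficients suffice, which lifts the restriction on $b,\si$ discussed in \cite[Remark 4.8]{WYZ}.

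\smallskip
Read literally, \cite[Theorem 3.4]{WYZ} fails in two respects; Remark \ref{rem-examples} gives counterexamples. First, the coefficients need right continuity in their second time variable. This is used tacitly in \cite{WYZ}, and we assume it. Second, the path derivative at time $s$ should perturb the path from just after $s$. With this reading we prove the theorem with no further hypothesis. The two readings agree whenever the original derivative has the right continuity demanded of a classical solution, and we give a condition on the coefficients that ensures this. The comparison principle needs no correction.

Section \ref{sect-prelim} recalls the setting and the standard estimates. Section \ref{sect-classical} treats classical solutions, and Section \ref{sect-viscosity} treats viscosity solutions.

\subsection{Related literature}

The path valued state process and its It\^o formula are due to Viens--Zhang \cite{VZ}. For backward Volterra equations and their description by a family of BSDEs, see Yong \cite{Yong} and Wang--Yong \cite{WY}. Variational equations are the usual route to classical solutions, as in \cite{PP,WYZ} and Peng--Wang \cite{PW}. Singular kernels, which we do not consider, are studied by Bonesini--Jacquier--Pannier \cite{BJP} and Gasteratos--Pannier \cite{GP}. The characterization of smoothness by differences is classical, see La Torre--Rocca \cite{LR} and Johanis--Zaj\'{\i}\v{c}ek \cite{JZ}. Second differences are also the standard tool for semiconcavity of value functions, see Yong--Zhou \cite{YZ}. We recover $Z$ from a conditional covariance, as is done in numerical schemes such as Bouchard--Touzi \cite{BT}.

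The notion of viscosity solution originates in Ekren--Keller--Touzi--Zhang \cite{EKTZ}. So do the use of optimal stopping and the idea of running the BSDE forward with an approximation of $Z$. Ekren--Touzi--Zhang \cite[Section 7]{ETZ} use piecewise smooth approximations. Ren--Touzi--Zhang \cite{RTZ} observed that affine test functions suffice for semilinear PPDEs. They proved comparison for degenerate diffusions through martingale representation and punctual differentiation. Cosso--Federico--Gozzi--Rosestolato--Touzi \cite{CFGRT} prove comparison in Hilbert spaces when $f$ does not depend on $z$. Section \ref{sect-viscosity} combines the approximation idea of \cite{EKTZ,ETZ} with the affine test functions of \cite{RTZ}, and handles degeneracy by a short Girsanov argument.

\section{Preliminaries}\label{sect-prelim}

Put $\T=[0,T]$, $\T^2_+=\{(t,r)\in\T^2:t\les r\}$ and $\T^2_-=\{(t,r)\in\T^2:r\les t\}$. The space $\X$ of continuous paths $\T\to\R^n$ and the space $\XD$ of c\`adl\`ag paths carry the uniform norm $\|\cdot\|$. Elements of $\X_s:=C([s,T];\R^n)$ are extended by zero, so that $\X_s\subset\XD$. We write $\E_r=\E[\,\cdot\,|\mathcal F_r]$. The following is in force throughout.

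\begin{assumption}\label{assum-basic}
The maps $(b,\si):\T^2_-\times\X\to\R^n\times\R^{n\times d}$, $f:\T^2_+\times\X\times\R^m\times\R^{m\times d}\to\R^m$ and $g:\T\times\X\to\R^m$ are Borel. At $(t,r)$, the maps $b,\si,f$ depend on $\bx$ only through $\bx_{\cdot\wedge r}$.
\begin{enumerate}[(i)]
\item $b,\si$ are differentiable in $t$, and $b,\si,\pa_tb,\pa_t\si$ are bounded at $\bx=0$ and uniformly Lipschitz in $\bx$.
\item $f,g$ are bounded at $(\bx,y,z)=0$ and uniformly Lipschitz in $(\bx,y,z)$. In the variable $t$ they have a modulus of continuity of the form $(1+\|\bx\|+|y|+|z|)\rho(\cdot)$.
\end{enumerate}
\end{assumption}

Both theorems of \cite{WYZ} assume these conditions.

\subsection{The well-posedness and the basic estimates}

Given $(s,\bx)$, we write the restarted FBSVIE as
\begin{align}
\hX_r&=\bx+\int_s^rb^{v,\hX_v}dv+\int_s^r\si^{v,\hX_v}dW_v,\qquad r\in[s,T],\label{forward}\\
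Y^t_r&=g(t,\hX_T)+\int_r^Tf(t,v,\hX_v,Y^v_v,Z^t_v)dv-\int_r^TZ^t_vdW_v,\quad t\in\T,\ r\in[t\vee s,T].\label{backward}
\end{align}
Equation \eqref{forward} is an identity between paths, read at each $l\in\T$. We write $\hX^{s,\bx}_r$ when the initial data matter; this is the path $\hX^{s,\bx,r}$ of \cite{WYZ}. It agrees with $\hX_T$ on $[0,r]$. For $s=0$ one recovers \eqref{FBSVIE} with $X=\hX_T$ and $Y_t=Y^t_t$.

\begin{lemma}\label{lem-apriori}
Let $p\ges2$.

{\rm(i)} Let $\beta(l,r)$, $\gamma(l,r)$ be progressively measurable in $r$, Lipschitz in $l\in[r,T]$, and zero for $l<r$. Put $|\gamma|_r^2=|\gamma(r,r)|^2+\int_r^T|\pa_l\gamma(l,r)|^2dl$ and $I_\tau=\int_s^\tau\beta(\cdot,r)dr+\int_s^\tau\gamma(\cdot,r)dW_r$. Then
\[
\E\sup_{r\les\tau}\|I_r\|^p\les C\,\E\Big(\int_s^\tau\big(|\beta|^2_r+|\gamma|_r^2\big)dr\Big)^{p/2},
\]
and $I$ is a continuous $\X$-valued process when the right side is finite.

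{\rm(ii)} Suppose that $y^t_r=y^t_T+\int_r^T\phi^t_vdv-\int_r^Tz^t_vdW_v$ on $[t\vee s,T]$, where $|\phi^t_v|\les K(|y^v_v|+|z^t_v|)+\alpha^t_v$. Put
\[
N_t(y,z)=\E\Big[\sup_r|y^t_r|^p+\Big(\int_{t\vee s}^T|z^t_v|^2dv\Big)^{p/2}\Big],\qquad
J_t=\E\Big[|y^t_T|^p+\Big(\int_{t\vee s}^T\alpha^t_vdv\Big)^p\Big].
\]
If $\sup_tN_t<\infty$, then $N_t\les C\big(J_t+\int_s^TJ_vdv\big)$.
\end{lemma}

\begin{proof}
(i) As in Protter \cite{Protter}, the stochastic Fubini theorem gives $I_\tau(l)=I'_{\tau\wedge l}+\int_s^lI''_\tau(v)dv$ for $l\ges s$. Here $I'$ is the $\R^n$-valued It\^o process with coefficients $\beta(r,r),\gamma(r,r)$, and $I''$ is the $L^2(\T;\R^n)$-valued one with coefficients $\pa_l\beta(\cdot,r)\one_{[r,T]},\pa_l\gamma(\cdot,r)\one_{[r,T]}$. Apply the Burkholder--Davis--Gundy inequality to both.

(ii) The standard $L^p$ estimate for BSDEs \cite[Proposition 3.2]{BDHPS} gives $N_t\les C(J_t+\int_{t\vee s}^TN_vdv)$. Apply Gr\"onwall's inequality.
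\end{proof}

We recall the usual consequences, compare \cite{Yong,VZ}. Picard iteration gives a unique solution of \eqref{forward}--\eqref{backward}. In the norms of Lemma \ref{lem-apriori}, for every $p$, it is Lipschitz in $\bx$ and of linear growth. Also
\begin{equation}\label{increment}
\E\|\hX_{s+h}-\bx\|^p\les C(1+\|\bx\|)^ph^{p/2}.
\end{equation}
Like the Picard iterates, the solution is a measurable function of $(s,\bx)$ and of the increments of $W$ after $s$. In particular
\begin{equation}\label{U}
U(t,s,\bx):=Y^t_s,\qquad t\les s,
\end{equation}
is deterministic. By uniqueness, after any stopping time $\tau$ the solution is the one started from $(\tau,\hX_\tau)$ and driven by the later increments of $W$. We call this the {\it flow property}. It gives
\begin{equation}\label{flow}
Y^t_r=U(t,r,\hX_r),\qquad U(t,s,\bx)=\E\Big[U(t,s+h,\hX_{s+h})+\int_s^{s+h}f_rdr\Big],
\end{equation}
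where $f_r=f(t,r,\hX_r,Y^r_r,Z^t_r)$. Using \eqref{increment} and \eqref{flow} for the variable $s$, and the BSDE estimate for the variable $t$, we get
\begin{equation}\label{cont}
|U(t,s,\bx)-U(t',s',\bx')|\les C\|\bx-\bx'\|+C(1+\|\bx\|)\big(\rho(|t-t'|)+|s-s'|^{1/2}\big).
\end{equation}
If Assumption \ref{assum-basic} holds on $\XD$, all this applies to $\bx\in\XD$, with $\hX$ taking values in the separable set $\bx+\X$.

\subsection{The functional It\^o formula}

\begin{definition}[\cite{VZ,WYZ}]\label{def-smooth}
A function $u(s,\bx)$ is of class $C^{1,2}_+$ if it has a continuous extension to $\{(s,\bx)\in\T\times\XD:\bx|_{[s,T]}\in\X_s\}$, with a right time derivative $\pa_su$ and Fr\'echet derivatives $\pa_\bx u,\pa^2_{\bx\bx}u$ along $\X_s$, such that:
\begin{enumerate}[(a)]
\item these derivatives have polynomial growth in $\bx$;
\item for $\eta,\eta'\in\X$, the functions $\pa_su$, $\lan\pa_\bx u,\eta\one_{[s,T]}\ran$ and $\lan\pa^2_{\bx\bx}u,(\eta\one_{[s,T]},\eta'\one_{[s,T]})\ran$ are continuous in $(s,\bx)$, from the right in $s$;
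\item $\pa^2_{\bx\bx}u$ has a modulus of continuity in $\bx$, up to a factor of polynomial growth.
\end{enumerate}
A {\it classical solution} is a continuous function on $\T^2_+\times\X$ which is of class $C^{1,2}_+$ in $(s,\bx)\in[t,T]\times\X$, with growth bounds independent of $t$, and satisfies \eqref{PPDE}.
\end{definition}

For $u$ of class $C^{1,2}_+$, the It\^o formula of Viens--Zhang \cite[Theorem 3.10]{VZ}, in the form quoted in \cite{WYZ}, reads
\begin{equation}\label{Ito}
du(r,\hX_r)=\big[\pa_ru+\tfrac12\lan\pa^2_{\bx\bx}u,(\si^{r,\hX_r},\si^{r,\hX_r})\ran+\lan\pa_\bx u,b^{r,\hX_r}\ran\big]dr+\lan\pa_\bx u,\si^{r,\hX_r}\ran dW_r .
\end{equation}
We use it only for the uniqueness of classical solutions.

\section{The Path Dependent Feynman--Kac Formula}\label{sect-classical}

\begin{assumption}\label{assum-smooth}
The coefficients extend to $\XD$, where Assumption \ref{assum-basic} still holds, and:
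\begin{enumerate}[(i)]
\item $b,\si,\pa_tb,\pa_t\si,g$ as functions of $\bx$, and $f$ as a function of $(\bx,y,z)$, have bounded first and second Fr\'echet derivatives and Lipschitz second derivatives, uniformly in time;
\item $b,\si,f$ are right continuous in the second time variable.
\end{enumerate}
\end{assumption}

Apart from (ii), this is \cite[Assumption 3.3]{WYZ}. We write $D$ for the Fr\'echet derivative on all of $\XD$, so that $\pa_\bx$ is the restriction of $D$ to $\X_s$.

\subsection{Finite differences}

For a sequence $a=(a_0,\dots,a_k)$ in a normed space, put $\Delta a_i=a_{i+1}-a_i$ and $[a]_j=\max_i|\Delta^ja_i|$, and let
\[
R_2(a)=[a]_1^2,\qquad R_3(a)=[a]_1[a]_2+[a]_1^3.
\]

\begin{lemma}\label{lem-chain}
If $D\varphi,D^2\varphi$ are bounded and $D^2\varphi$ is Lipschitz, then
\[
|\Delta^k\varphi(a)|\les C\big(|\Delta^ka|+R_k(a)\big),\qquad k=2,3.
\]
\end{lemma}

\begin{proof}
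The polynomial $q(\lambda)=\sum_{j\les k}\binom\lambda j\Delta^ja_0$ satisfies $q(i)=a_i$, and $|q^{(j)}|\les C[a]_j$ on $[0,k]$. The left side is at most the Lipschitz constant of $(\varphi\circ q)^{(k-1)}$ on $[0,k]$. This constant is bounded as claimed, because $(\varphi\circ q)'=D\varphi(q)q'$ and $(\varphi\circ q)''=D\varphi(q)q''+D^2\varphi(q)(q',q')$.
\end{proof}

\begin{lemma}\label{lem-converse}
Let $u$ be a real function on a normed space, and $\Delta_\eta u=u(\cdot+\eta)-u$. If $|\Delta^k_\eta u|\les C\|\eta\|^k$ for $k=1,2$, then $Du$ exists and is bounded and Lipschitz. If also $|\Delta_\eta^3u(\bx)|\les C(1+\|\bx\|+\|\eta\|)\|\eta\|^3$, then $D^2u$ exists, is bounded, and
\begin{equation}\label{D2}
\|D^2u(\bx)-D^2u(\bx')\|\les C'(1+\|\bx\|+\|\bx'\|)\|\bx-\bx'\|.
\end{equation}
All bounds depend only on $C$.
\end{lemma}

\begin{proof}
Restrict $u$ to a finite dimensional subspace and mollify it at scale $\e\les1$. The mollification $u_\e$ satisfies the hypotheses with $2C$. Letting $\eta\to0$ and polarizing, we bound $\|Du_\e\|$ and $\|D^2u_\e\|$, and in the second case also $\|D^3u_\e(\bx)\|/(1+\|\bx\|)$, by absolute multiples of $C$. By the Arzel\`a--Ascoli theorem the conclusions hold on the subspace. Any finitely many vectors lie in such a subspace. Hence the directional derivatives of $u$ are bounded multilinear forms with the stated Lipschitz bounds, and so they are Fr\'echet derivatives.
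\end{proof}

\subsection{The state process over a short time}

Let $s<T$ and $\eta\in\X_s$. We write $\by_i\to_s\eta$ if the paths $\by_i\in\XD$ are uniformly bounded, vanish on $[0,s]$, and converge to $\eta$ uniformly on $[r,T]$ for each $r>s$. For $\varphi=b,\si$, Assumption \ref{assum-smooth} (ii) and the Lipschitz bounds in $\bx$ and in the first time variable give
\begin{equation}\label{coef}
\varphi^{r,\bx'}\to_s\varphi^{s,\bx}\qquad\text{as }r\downarrow s,\ \bx'\to\bx.
\end{equation}

\begin{lemma}\label{lem-limit}
Let $P$ be a bounded linear or quadratic form on $\XD$. Then the limit $P^s(\eta):=\lim_{r\downarrow s}P(\eta\one_{[r,T]})$ exists, and $P(\by_i)\to P^s(\eta)$ whenever $\by_i\to_s\eta$.
\end{lemma}

\begin{proof}
Let $\e(\delta)$ be the supremum of $|P|$ over the paths in the unit ball that vanish outside $(s,s+\delta)$. We claim that $\e(\delta)\to0$. Such paths tend to $0$ at $s$, so they can be cut off near $s$ with a small error. If the claim failed, we could thus find disjointly supported $e_1,e_2,\dots$ in the unit ball, with the $P(e_i)$ of one sign and bounded away from $0$. But $\sum_{i\les N}P(e_i)$ is bounded. Indeed, it equals $P(\sum e_i)$ in the linear case, and the average of $P(\sum\pm e_i)$ over all signs in the quadratic case.

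Now $\by_i'=\by_i\one_{[s+\delta,T]}$ converges in norm. If $P$ is linear, then $P(\by_i)=P(\by_i')+O(\e(\delta))$, so $P(\by_i)$ is Cauchy. If $P(\by)=B(\by,\by)$ with $B$ symmetric, then $P(\by_i)=2B(\by_i',\by_i)-P(\by_i')+O(\e(\delta))$. The first term converges by the linear case, so $P(\by_i)$ is again Cauchy. Interlacing two sequences shows that the limit depends only on $\eta$.
\end{proof}

Clearly $\|P^s\|\les\|P\|$. A diagonal choice in Lemma \ref{lem-limit} also gives
\begin{equation}\label{rightcont}
P^{r}(\eta_r)\to P^s(\eta)\qquad\text{if }\eta_r\in\X_r\text{ and }\eta_r\to_s\eta\text{ as }r\downarrow s.
\end{equation}

\begin{lemma}\label{lem-moments}
Put $\xi=\hX^{s,\bx}_{s+h}-\bx$ and $w=W_{s+h}-W_s$. Let $A$ be a bounded linear form and $P$ a bounded quadratic form on $\XD$. Then, as $h\downarrow0$,
\[
\tfrac1h\E A(\xi)\to A^s(b^{s,\bx}),\qquad\tfrac1h\E[A(\xi)w_j]\to A^s(\si_j^{s,\bx}),\qquad\tfrac1h\E P(\xi)\to\sum_jP^s(\si_j^{s,\bx}).
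\]
\end{lemma}

\begin{proof}
Given a partition of $\T$, let $\pi\by$ be the right continuous step function that agrees with $\by$ at the partition points. Since $\xi$ is a continuous path, we can choose a partition of mesh at most $h$ with $\E\|\xi-\pi\xi\|^2\les h^3$. Now $\pi\xi$ is a finite dimensional It\^o integral. In $L^2$, its drift part is $O(h)$ and its martingale part is $O(\sqrt h)$. By the It\^o isometry, the three expectations equal, up to $O(h^{3/2})$,
\[
\E\int_s^{s+h}A(\pi b^{r,\hX_r})dr,\qquad\E\int_s^{s+h}A(\pi\si_j^{r,\hX_r})dr,\qquad\E\int_s^{s+h}\sum_jP(\pi\si_j^{r,\hX_r})dr.
\]
Substitute $r=s+\lambda h$. By \eqref{coef}, $\pi\varphi^{r,\hX_r}\to_s\varphi^{s,\bx}$ a.s.\ for $\lambda\in(0,1]$. Conclude by Lemma \ref{lem-limit} and dominated convergence.
\end{proof}

\subsection{Classical solutions of the PPDE}

\begin{theorem}\label{thm-classical}
Let Assumption \ref{assum-smooth} hold and let $U$ be defined by \eqref{U}.
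\begin{enumerate}[\rm(i)]
\item $DU$ and $D^2U$ exist on $\T^2_+\times\XD$. They are bounded and continuous in $(t,s,\bx)$ in operator norm, and \eqref{D2} holds uniformly in $(t,s)$.

\item For $s<T$ and $\eta,\eta'\in\X_s$, read the path derivatives at $(t,s,\bx)$ as
\begin{equation}\label{onesided}
\lan\pa_\bx U,\eta\ran=\lim_{r\downarrow s}DU(\eta\one_{[r,T]}),\qquad
\lan\pa^2_{\bx\bx}U,(\eta,\eta')\ran=\lim_{r\downarrow s}D^2U(\eta\one_{[r,T]},\eta'\one_{[r,T]}).
\end{equation}
Then $U$ has properties {\rm(a)--(c)} of Definition \ref{def-smooth}, solves \eqref{PPDE} at every point, and
\begin{equation}\label{rep}
Y^t_r=U(t,r,\hX_r),\qquad Z^t_r=\lan\pa_\bx U(t,r,\hX_r),\si^{r,\hX_r}\ran\quad dr\otimes d\Pb\text{-a.e.}
\end{equation}

\item Every classical solution equals $U$. So does every continuous function that has the regularity {\rm(i)} and solves \eqref{PPDE} in the sense of \eqref{onesided}.

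\item Suppose that for $\varphi=b,\si,\pa_tb,\pa_t\si,f,g$ (with $r=T$ for $g$, and $y,z$ fixed for $f$),
\begin{equation}\label{R}
\lim_{\delta\downarrow0}\varphi(t,r,\bx+\eta\one_{[s,s+\delta)})=\varphi(t,r,\bx),\qquad s<r,\ \bx\in\XD,\ \eta\in\X_s.
\end{equation}
Then \eqref{onesided} gives the Fr\'echet derivatives along $\X_s$, and so $U$ is the unique classical solution in the sense of Definition \ref{def-smooth}.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $s$ and $\bx,\eta\in\XD$. Solve \eqref{forward}--\eqref{backward} from $(s,\bx+i\eta)$, $i=0,\dots,k$, and let $\Delta$ act on the index $i$. Put $\Theta^t_r=(\hX_r,Y^r_r,Z^t_r)$ and
\[
\mathcal N_{k,p}=\E\sup_r\|\Delta^k\hX_r\|^p+\sup_tN_t(\Delta^kY,\Delta^kZ).
\]
Thus $|\Delta_\eta^kU(t,s,\bx)|^p\les\mathcal N_{k,p}$. For $k=2,3$, apply $\Delta^k$ to both equations. The initial path drops out, and Lemma \ref{lem-chain} bounds the differences of $b,\si,\pa_tb,\pa_t\si,f,g$. Lemma \ref{lem-apriori} (i) with Gr\"onwall's inequality, followed by Lemma \ref{lem-apriori} (ii), gives
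\begin{equation}\label{master}
\mathcal N_{k,p}\les C\,\E\sup_rR_k(\hX_r)^p+C\sup_t\E\Big(\int_{t\vee s}^TR_k(\Theta^t_r)dr\Big)^p.
\end{equation}

{\it Step 1. The first derivative.} We know that $\mathcal N_{1,p}\les C\|\eta\|^p$ for all $p$. Hence, for $j=1$,
\begin{equation}\label{lower}
\sup_r[\hX_r]_j+\Big(\int_{t\vee s}^T[\Theta^t_r]_j^2dr\Big)^{1/2}=O(\|\eta\|^j)\quad\text{in every }L^p,\text{ uniformly in }t,s,\bx.
\end{equation}
Then \eqref{master} gives $\mathcal N_{2,p}\les C\|\eta\|^{2p}$, and so \eqref{lower} holds for $j=2$ too. By Lemma \ref{lem-converse}, $DU$ exists and is bounded and Lipschitz in $\bx$. Taylor's formula gives, for $k=1$,
\begin{equation}\label{quotient}
\sup_{\|\eta\|\les1}\big|D^kU(t,s,\bx)(\eta,\dots,\eta)-\lambda^{-k}\Delta^k_{\lambda\eta}U(t,s,\bx)\big|\les C(1+\|\bx\|)\lambda,\qquad0<\lambda\les1.
\end{equation}
By \eqref{cont} the quotients are continuous in $(t,s,\bx)$, uniformly in $\|\eta\|\les1$. Thus $DU$ is continuous in operator norm.

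\smallskip
{\it Step 2. The representation of $Z$.} Put $V(t,r,\bx)=\lan\pa_\bx U(t,r,\bx),\si^{r,\bx}\ran$ in the sense of \eqref{onesided}; the limit exists by Lemma \ref{lem-limit}. Let $\xi,w$ be as in Lemma \ref{lem-moments}, for the initial data $(r,\bx)$. By Step 1 and that lemma,
\[
Q_h(r,\bx):=\tfrac1h\E\big[U(t,r+h,\bx+\xi)w^\top\big]=\tfrac1h\E\big[DU(t,r,\bx)(\xi)\,w^\top\big]+o(1)\to V(t,r,\bx).
\]
On the other hand, the flow property and \eqref{backward} give
\[
Q_h(r,\hX_r)=\tfrac1h\E_r\big[Y^t_{r+h}w^\top\big]=\tfrac1h\E_r\int_r^{r+h}Z^t_vdv-\tfrac1h\E_r\Big[\int_r^{r+h}f_vdv\;w^\top\Big].
\]
In $L^2(dr\otimes d\Pb)$ the first term tends to $Z^t_r$. The second tends to $0$, since it is at most $C(\E_r\int_r^{r+h}|f_v|^2dv)^{1/2}$. This proves \eqref{rep}.

\smallskip
{\it Step 3. The second derivative.} By Step 1, $|V(t,r,\bx)-V(t,r,\bx')|\les C(1+\|\bx\|)\|\bx-\bx'\|$. So \eqref{rep} yields, for a.e.\ $r$,
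\[
[\Theta^t_r]_1\les\Gamma:=C\Big(1+\max_i\sup_v\|\hX^{s,\bx+i\eta}_v\|\Big)\sup_v[\hX_v]_1.
\]
Therefore
\[
\int R_3(\Theta^t_r)dr\les\Big(\int[\Theta^t_r]_1^2dr\Big)^{1/2}\Big(\int[\Theta^t_r]_2^2dr\Big)^{1/2}+\Gamma\int[\Theta^t_r]_1^2dr.
\]
Now \eqref{master}, \eqref{lower} and H\"older's inequality give $\mathcal N_{3,2}^{1/2}\les C(1+\|\bx\|+\|\eta\|)\|\eta\|^3$. By Lemma \ref{lem-converse}, $D^2U$ exists, is bounded, and satisfies \eqref{D2}. Hence \eqref{quotient} holds for $k=2$, and $D^2U$ is continuous as in Step 1. This proves (i).

\smallskip
{\it Step 4. The equation.} By (i) and \eqref{rightcont}, the derivatives \eqref{onesided} satisfy (a)--(c). In view of \eqref{coef}, they remain continuous in $(s,\bx)$, from the right in $s$, when paired with $b^{s,\bx}$ and $\si^{s,\bx}$. The same is then true of $F(s,\bx):=f(t,s,\bx,U(s,s,\bx),V(t,s,\bx))$. By \eqref{flow} and \eqref{rep},
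\[
U(t,s,\bx)-U(t,s+h,\bx)=\E\big[U(t,s+h,\bx+\xi)-U(t,s+h,\bx)\big]+\E\int_s^{s+h}F(r,\hX_r)dr.
\]
The last term is $hF(s,\bx)+o(h)$. By Taylor's formula, (i), \eqref{increment} and $\|\E\xi\|=O(h)$, the first term is
\begin{equation}\label{Taylor}
\E\big[DU(t,s,\bx)(\xi)+\tfrac12D^2U(t,s,\bx)(\xi,\xi)\big]+o(h).
\end{equation}
Divide by $h$ and apply Lemma \ref{lem-moments}. We find that $\pa_sU$ exists and that \eqref{PPDE} holds. The equation gives (a) and (b) for $\pa_sU$, which completes (ii).

\smallskip
{\it Step 5. Uniqueness.} Let $\widetilde U$ be as in (iii), and define $\widetilde V,\widetilde F$ accordingly. These functions have polynomial growth. It suffices to show that $(\widetilde U,\widetilde V)(t,r,\hX_r)$ solves \eqref{backward}. For a classical solution this is \eqref{Ito}. In the other case, the expansion \eqref{Taylor} and the equation show that
\[
\tfrac1h\E\big[\widetilde U(t,r+h,\hX^{r,\bx}_{r+h})-\widetilde U(t,r,\bx)\big]\to-\widetilde F(r,\bx),
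\]
with the left side bounded by $C(1+\|\bx\|^2)$. By the flow property, $\widetilde U(t,r,\hX_r)+\int^r_{t\vee s}\widetilde F(v,\hX_v)dv$ is a martingale. The argument of Step 2 identifies its integrand as $\widetilde V(t,r,\hX_r)$.

\smallskip
{\it Step 6. Proof of} (iv). Put $e=\eta\one_{[s,s+\delta)}$. Starting from $\bx+e$ amounts to starting from $\bx$ with the coefficients $\varphi(\cdot+e)$. Along the unperturbed solution, $\varphi(\cdot+e)-\varphi$ is bounded by $C\|\eta\|$ and tends to $0$ by \eqref{R}. Lemma \ref{lem-apriori}, Gr\"onwall's inequality and dominated convergence give $U(t,s,\bx+e)\to U(t,s,\bx)$. Replacing $(\bx,\eta)$ by $(\bx+\lambda\eta,-\lambda\eta)$, we obtain
\[
U(t,s,\bx+\lambda\eta\one_{[r,T]})\to U(t,s,\bx+\lambda\eta)\qquad\text{as }r\downarrow s,\text{ for every }\lambda.
\]
By \eqref{quotient} and polarization, the derivatives converge as well.
\end{proof}

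\begin{remark}\label{rem-examples}
(i) Assumption \ref{assum-smooth} (ii) cannot be dropped. If $b=\si=g=0$ and $f=f(r)$ is bounded and Borel, then $U=\int_s^Tf(r)dr$. This is a classical solution only if $f$ is right continuous.

(ii) Without \eqref{R}, the derivative along $\X_s$ can be the wrong one. Take $n=m=1$, $b=1$, $\si=f=0$ and $g(t,\bx)=\bx_{t_0}$ with $t_0<T$. Then \cite[Assumption 3.3]{WYZ} holds and $U=\bx_{t_0}+(t_0-s)^+$. At $s=t_0$, the left side of \eqref{PPDE} is $1$ with the derivative along $\X_s$, and $0$ with \eqref{onesided}. For $t_0>0$ one may instead extend $g$ by $\bx_{t_0-}$, which satisfies \eqref{R}. For $t_0=0$ no extension helps, since $\X_0=\X$.

(iii) Condition \eqref{R} holds for state dependent coefficients. More generally, it holds for smooth functions of the current state, of integrals of the path and of finitely many left limits. Even without \eqref{R}, if the derivatives of $U$ along $\X_s$ satisfy (b), then they coincide with \eqref{onesided}, by Theorem \ref{thm-classical} (i). So the theorem gives the literal conclusion of \cite[Theorem 3.4]{WYZ} in every case where the extension of $U$ used there satisfies Definition \ref{def-smooth}.
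\end{remark}

\section{Viscosity Solutions of the PPDE}\label{sect-viscosity}

This section uses neither Assumption \ref{assum-smooth} nor any result of Section \ref{sect-classical}.

\begin{assumption}\label{assum-visc}
$m=1$, the functions $f,g$ are bounded, and $f$ is nondecreasing in $y$.
\end{assumption}

Together with Assumption \ref{assum-basic}, this is \cite[Assumption 4.1]{WYZ}. It makes $U$ bounded. Let $\F^s$ be the filtration of the increments of $W$ after $s$, and $\mathcal T_s$ the set of its stopping times with values in $[s,T]$. Let $\mathcal U^L_s$ be the set of $\F^s$-progressively measurable $\R^d$-valued processes with $|\theta|\les L$. For such $\theta$, let $\Pb^\theta$ be the Girsanov measure under which $W-\int_s^\cdot\theta_rdr$ is a Brownian motion. The functional $\mathcal E^L:=\sup_{\theta\in\mathcal U^L_s}\E^\theta$ is monotone, preserves constants, and is Lipschitz on $L^2(\Pb)$.

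\begin{definition}[\cite{WYZ}]\label{def-visc}
A bounded uniformly continuous function $U_1$ on $\T^2_+\times\X$ is a {\it viscosity subsolution} of \eqref{PPDE} if the following holds for some $L>0$ and all $(t,s,\bx)$ with $s<T$. Let $\phi$ be of class $C^{1,2}_+$ with $\phi(s,\bx)=U_1(t,s,\bx)$. Suppose that, for some $\ch\in\mathcal T_s$ with $\ch>s$,
\begin{equation}\label{test}
\E^\theta\big[(U_1(t,\cdot)-\phi)(\tau,\hX^{s,\bx}_\tau)\big]\les0\qquad\text{for all }\theta\in\mathcal U_s^L\text{ and }\tau\in\mathcal T_s\text{ with }\tau\les\ch.
\end{equation}
Then, at $(s,\bx)$,
\begin{equation}\label{sub}
\pa_s\phi+\tfrac12\lan\pa^2_{\bx\bx}\phi,(\si^{s,\bx},\si^{s,\bx})\ran+\lan\pa_\bx\phi,b^{s,\bx}\ran+f\big(t,s,\bx,U_1(s,s,\bx),\lan\pa_\bx\phi,\si^{s,\bx}\ran\big)\ges0.
\end{equation}
{\it Viscosity supersolutions} are defined by reversing the signs in \eqref{test} and \eqref{sub}.
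\end{definition}

Fix $(t,s,\bx)\in\T^2_+\times\X$ and work in the filtration $\F^s$. Let $(\cdot,\cdot)$ be the inner product of $\Hb=L^2(\T;\R^n)$. By a {\it step process} we mean a bounded adapted $\Hb$-valued process $q$ which is constant on the intervals $[s_i,s_{i+1})$ of a deterministic partition of $[s,T]$. Put $\zeta^q_r=(q_r,\si^{r,\hX_r})\in\R^{1\times d}$. By \eqref{forward} and the stochastic Fubini theorem,
\[
(q_r,d\hX_r)=(q_r,b^{r,\hX_r})dr+\zeta^q_rdW_r.
\]

\begin{lemma}\label{lem-density}
Under Assumption \ref{assum-visc}, $Z^t$ is a limit in $L^2(dr\otimes d\Pb)$ of processes $\zeta^q$.
\end{lemma}

\begin{proof}
The $\zeta^q$ form a linear space. Let $\theta$ be progressively measurable, square integrable and orthogonal to this space. Then $\E\int_s^T(q_r,\si^{r,\hX_r}\theta_r)dr=0$ for all step processes $q$, and so $\si^{r,\hX_r}\theta_r=0$ a.e. It suffices to deduce from this that $Z^t\theta=0$ a.e. Dividing by $1+|\theta|$, we may assume that $\theta$ is bounded.

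Equation \eqref{forward} is unchanged if $W$ is replaced by $W-\int_s^\cdot\theta_rdr$. Hence $\hX$ has the same transition probabilities under $\Pb^\theta$ as under $\Pb$. By \eqref{flow}, it follows that
\[
\big|\E^\theta_r[Y^t_{r'}]-Y^t_r\big|\les\|f\|_\infty(r'-r),\qquad s\les r\les r'.
\]
The drift of $Y^t$ under $\Pb^\theta$ is $Z^t_r\theta_r-f_r$, so $|Z^t\theta|\les2\|f\|_\infty$ a.e. The same bound holds for every multiple of $\theta$. Thus $Z^t\theta=0$.
\end{proof}

We use one fact about optimal stopping. Let $S$ be continuous and adapted on $[s,T]$, with $\E\sup|S|^2<\infty$. Then there is $\tau^*\in\mathcal T_s$ such that
\begin{equation}\label{Snell}
S_s\les\mathcal E^L[S_{\tau^*}],\qquad\E^\theta_{\tau^*}[S_\tau]\les S_{\tau^*}\quad\text{for all }\theta\in\mathcal U^L_s,\ \tau\ges\tau^*.
\end{equation}
Indeed, by El Karoui--Kapoudjian--Pardoux--Peng--Quenez \cite{EKPPQ}, the reflected BSDE with generator $L|z|$, lower obstacle $S$ and terminal value $S_T$ has a square integrable solution $(\mathcal Y,\mathcal Z)$. Let $\tau^*$ be the first time at which $\mathcal Y=S$. Then $\mathcal Y\ges S$ is a supermartingale under each $\Pb^\theta$, and a martingale up to $\tau^*$ when $\mathcal Z\theta=L|\mathcal Z|$.

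\begin{lemma}\label{lem-affine}
Let Assumption \ref{assum-visc} hold and let $U_1$ be a viscosity subsolution with constant $L$. Put $u=U_1(t,\cdot)$ and $G(r,\by,z)=f(t,r,\by,U_1(r,r,\by),z)$. Then, for every step process $q$,
\begin{equation}\label{key}
u(s,\bx)\les\mathcal E^L\Big[u(T,\hX_T)+\int_s^TG(r,\hX_r,\zeta^q_r)dr-\int_s^T\zeta^q_rdW_r\Big].
\end{equation}
\end{lemma}

\begin{proof}
On $[s,T]\times\X\times\Hb$ define $\psi(r,\by,e)=(e,b^{r,\by})+G(r,\by,(e,\si^{r,\by}))$. Given $\e>0$, choose a lower semicontinuous $\bar\psi>\psi$ such that
\[
\E\int_s^T(\bar\psi-\psi)^2(r,\hX_r,q_r)dr\les\e.
\]
For continuous coefficients one just adds a small constant to $\psi$. In general one uses the Vitali--Carath\'eodory theorem: for a finite Borel measure on a metric space, a bounded Borel function is an $L^2$ limit of bounded lower semicontinuous strict majorants. We apply it to $\psi/\chi$, where $\chi=(1+\|\by\|)(1+|e|_\Hb)$, and to the occupation measure of $(r,\hX_r,q_r)$ weighted by $\chi^2$.

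Apply \eqref{Snell} to
\[
S_r=u(r,\hX_r)+\int_s^r\bar\psi(v,\hX_v,q_v)dv-\int_s^r(q_v,d\hX_v).
\]
The variable $S_T$ differs from the one in \eqref{key} by $\int_s^T(\bar\psi-\psi)dr$, and $\e$ is arbitrary. So it suffices to prove that $\tau^*=T$ a.s.

Pairs $(\tau,\theta)$ on Wiener space form a separable space under convergence in measure. Use the second inequality of \eqref{Snell} for a countable dense family of pairs, evaluated at $W_{\tau^*+\cdot}-W_{\tau^*}$, shifted by $\tau^*$ and cut off at $T$. By the flow property and dominated convergence, for a.e.\ $\omega$ the inequality then holds for all pairs at once, for the process restarted at $(s^*,\bx^*)=(\tau^*,\hX_{\tau^*})(\omega)$.

Suppose that $s^*<T$ for such an $\omega$. Put $e=q_{s^*}(\omega)$, choose a number $a$ with $\psi(s^*,\bx^*,e)<a<\bar\psi(s^*,\bx^*,e)$, and let
\[
\phi(r,\by)=u(s^*,\bx^*)+(e,\by-\bx^*)-a(r-s^*).
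\]
This affine function is of class $C^{1,2}_+$. Let $\ch$ be the first time at which $r-s^*+\|\hX^{s^*,\bx^*}_r-\bx^*\|$ reaches $\delta$. For small $\delta>0$, the restarted process has $q=e$ and $\bar\psi>a$ up to $\ch$. Hence
\[
S_\tau-S_{s^*}\ges(u-\phi)(\tau,\hX^{s^*,\bx^*}_\tau),\qquad\tau\les\ch.
\]
So $\phi$ satisfies \eqref{test} at $(t,s^*,\bx^*)$. Then \eqref{sub} reads $-a+\psi(s^*,\bx^*,e)\ges0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-comparison}
Let Assumption \ref{assum-visc} hold. Let $U_1$ be a viscosity subsolution and $U_2$ a viscosity supersolution of \eqref{PPDE}, with $U_1(\cdot,T,\cdot)\les g\les U_2(\cdot,T,\cdot)$. Then $U_1\les U\les U_2$ on $\T^2_+\times\X$.
\end{theorem}

\begin{proof}
Let $c(s)$ be the supremum of $(U_1-U)^+(t,r,\by)$ over $r\ges s$, $t\les r$ and $\by\in\X$. It is bounded and nonincreasing. By Lemma \ref{lem-density}, we may replace $\zeta^q$ by $Z^t$ in \eqref{key}. Let $K$ be the Lipschitz constant of $f$ in $y$. Since $Y^r_r=U(r,r,\hX_r)$ and $f$ is nondecreasing in $y$, we have $G(r,\hX_r,Z^t_r)\les f_r+Kc(r)$. By \eqref{backward},
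\[
U_1(t,s,\bx)\les\mathcal E^L\Big[g(t,\hX_T)+\int_s^T\big(f_r+Kc(r)\big)dr-\int_s^TZ^t_rdW_r\Big]=U(t,s,\bx)+K\int_s^Tc(r)dr.
\]
As $(t,s,\bx)$ was arbitrary, $c(s)\les K\int_s^Tc(r)dr$, and so $c=0$. The inequality $U\les U_2$ follows by applying this to $-U_2$, with the data $-g$ and $-f(t,r,\bx,-y,-z)$.
\end{proof}

\begin{remark}
Theorem \ref{thm-comparison} contains \cite[Theorem 4.7]{WYZ}, where $b,\si$ must also satisfy Assumption \ref{assum-smooth} (i). It shows directly that any viscosity solution with terminal value $g$ is given by the Feynman--Kac formula \eqref{U}.
\end{remark}

\end{document}
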